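\documentclass[11pt,twoside,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\nn{\mathbb N}
\def\zz{\mathbb Z}
\def\ee{\mathbb E}
\def\pp{\mathbb P}
\def\cC{\mathcal C}
\def\cD{\mathcal D}
\def\bC{\mathbf C}
\def\one{\mathbf 1}
\def\Id{\mathrm{Id}}
\def\ls{\lesssim}
\def\tri{\triangle}

\begin{document}

\title{\bf\Large Failure of Doob-Type Inequalities and Divergence
of Triangular Walsh--Fourier Sums
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42C10; Secondary 60G42, 42B08, 42B25.
\endgraf {\it Key words and phrases.} Walsh system, triangular partial sum,
almost everywhere divergence, Doob maximal operator, Carleson--Hunt
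inequality, rearrangement.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad
Let $s_n^\tri f$ be the sum of those terms of the $d$-dimensional
Walsh--Fourier series of $f$ whose indices satisfy $k_1+\cdots+k_d<n$.
We prove that Carleson's theorem is false for these triangular partial sums
when $d\ge8$: for a residual set of continuous functions $f$, the sequence
$(s_n^\tri f)_n$ is unbounded almost everywhere. We also prove that, in
every dimension $d\ge2$, the maximal operator $\sup_n|s_n^\tri f|$ is
unbounded on $L^2$. Both statements contrast with the trigonometric case.
They are deduced from the failure of a Doob-type inequality, in which the
conditional expectation that deletes the Walsh functions containing one given
Rademacher factor is replaced by the projection that deletes those containing
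two, or four, given factors. The main step shows that products of such
projections imitate every rearrangement of a finite Walsh system with
arbitrary accuracy.}
\end{minipage}
\end{center}

\section{Introduction\label{s1}}

The convergence theory of Walsh--Fourier series is closely tied to martingales.
The partial sums of order $2^n$ are conditional expectations, so the maximal
inequality of Doob \cite{D53} controls them, and every other partial sum is a
modulated martingale transform; see \cite{SWS}. Xie, Weisz, Yang and Jiao
\cite{XWYJ} followed this route from the Doob inequality on Musielak--Orlicz
spaces to the convergence of Walsh--Fourier series in those spaces. The almost
everywhere convergence of the full sequence of partial sums, which is the Walsh
analogue of the theorem of Carleson \cite{C66}, was proved by Billard \cite{B67}
for $L^2$ and by Sj\"olin \cite{S69} for $L^p$, $p>1$. Recently Weisz, Xie and
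Yang \cite{WXY} determined the subsequences along which it holds on $L^1$.

In several variables one must first choose an order of summation. Let
$(w_k)_{k\in\zz_+^d}$ be the Walsh--Paley system on $[0,1)^d$, and write
$|k|:=k_1+\cdots+k_d$. The \emph{triangular partial sums} of an integrable
function $f$ and their \emph{maximal operator} are
\begin{equation}\label{e1.1}
s_n^\tri f:=\sum_{|k|<n}\widehat f(k)w_k
\qquad\text{and}\qquad
s_*^\tri f:=\sup_{n\in\nn}|s_n^\tri f|.
\end{equation}
For trigonometric series, Fefferman \cite{F71} derived from the Carleson--Hunt
theorem that the sums over the dilates of a fixed polyhedron converge almost
everywhere on $L^p$, $p>1$. For Walsh series the situation is different.
Harris \cite{H87} found, for each $p<2$, a function in $L^p([0,1)^2)$ whose
triangular sums diverge almost everywhere. Continuous or bounded
counterexamples are known when the shape of the summation domain may change:
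see Getsadze \cite{Ge87} for rectangles, and Karagulyan and Muradyan
\cite{KM14} for an increasing sequence of triangles. On the positive side,
Goginava and Weisz \cite{GW12} and G\'at \cite{G18} proved almost everywhere
convergence theorems for the Fej\'er means of \eqref{e1.1} when $d=2$.

These results leave the analogue of Carleson's theorem undecided: do the sums
\eqref{e1.1} converge almost everywhere for every $f\in L^2$, or at least for
every continuous $f$? Each $s_n^\tri$ is a contraction on $L^2$, so no
counterexample can come from the growth of the norms of single partial sums.
To our knowledge the question has been open in every dimension $d\ge2$.

In this article we prove the following two statements.
\begin{enumerate}
\item[(A)] If $d\ge8$, then $s_*^\tri f=\infty$ almost everywhere for a residual
set of functions $f\in C([0,1]^d)$; see Theorem \ref{t6.3}.
\item[(B)] If $d\ge2$, then $s_*^\tri$ is unbounded on $L^2([0,1)^d)$; see
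Theorem \ref{t6.2}.
\end{enumerate}
Thus the question has a negative answer for $d\ge8$, and the Carleson--Hunt
inequality on $L^2$ is false already in the plane. We do not decide almost
everywhere convergence for $2\le d\le7$; see Remark \ref{r6.4}.

Both statements come from a problem on martingale inequalities. Consider
functions of finitely many independent signs $x_i$. Integrating out $x_i$
deletes from the Walsh expansion all monomials divisible by $x_i$. Doing so for
one variable after another produces a reversed martingale, whose maximal
function is bounded on $L^2$. Suppose instead that each step deletes the
monomials divisible by a given product of $c$ variables. We show that the
maximal inequality on $L^2$ then fails for $c=2$, and that for $c=4$ there is
not even a bound in measure for bounded functions.

The remaining sections have the following contents.

Section \ref{s2} introduces these projections and collects some known
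inequalities. It also contains a badly ordered Walsh polynomial
(Lemma \ref{l2.4}). This is the classical tree ordering of Haar-like functions
of Olevski\u\i\ and Ul'yanov (see \cite{O75}), which was applied to problems in
several variables in \cite{K07,KM14}.

Section \ref{s3} contains the main construction. We find functions with
disjoint supports such that the part of their sum deleted by one of our
projections is much larger than the $\ell^2$ sum of the parts deleted from the
individual functions (Theorem \ref{t3.2}). The supports are the decoding
regions of a random code, and the parameters were suggested by the critical
rate in the random coding bound of Gallager \cite{Ga65}. No result from coding
theory is needed.

In Section \ref{s4} we amplify this effect by tensor powers, and conclude that
our projections imitate any rearrangement of a finite Walsh system
(Theorem \ref{t4.2}).

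In Section \ref{s5} we deduce the failure of the Doob-type inequalities
(Theorems \ref{t5.1} and \ref{t5.2}). Here we use random translates in the
manner of Stein \cite{St61}.

In Section \ref{s6} we realize the projections as triangular partial sums in
dimension $2^{c-1}$ (Lemma \ref{l6.1}) and prove (A) and (B).

We close with some conventions. We write $\nn:=\{1,2,\ldots\}$ and
$\zz_+:=\nn\cup\{0\}$, and $X\ls Y$ means that $X\le CY$ with an absolute
constant $C$. All functions are real-valued. The symbols $\|\cdot\|$ and
$\langle\cdot,\cdot\rangle$ denote the norm and the inner product of $L^2$ of
the underlying probability space, and $\one_E$ is the indicator of $E$.

\section{Preliminaries\label{s2}}

A \emph{cube} is a set $\Omega=\{-1,1\}^V$, with $V$ finite, equipped with the
uniform probability $\pp$. It is a group under coordinatewise multiplication.
Its characters are $\chi_A(x):=\prod_{i\in A}x_i$, $A\subset V$, and they form an
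orthonormal basis, denoted by $\widehat\Omega$. A finite product of cubes is
again a cube.

\begin{definition}\label{d2.1}
Let $c\in\nn$. A \emph{$c$-family} on $\Omega$ is a collection $\cC$ of
$c$-element subsets of $V$. We denote by $P_\cC$ the orthogonal projection onto
the span of those $\chi_A$ for which $A$ contains no member of $\cC$, and put
$Q_\cC:=\Id-P_\cC$. A \emph{$c$-chain} is a finite sequence
$\bC=(\cC_0,\ldots,\cC_T)$ of $c$-families with
$\emptyset=\cC_0\subset\cC_1\subset\cdots\subset\cC_T$. Its \emph{maximal
operator} is
\[
M_\bC F:=\max_{0\le t\le T}|P_{\cC_t}F|.
\]
\end{definition}

The operator $P_\cC$ commutes with translations. It acts only on the
coordinates that occur in some member of $\cC$, and so it commutes with
multiplication by functions of the other coordinates. If $\cC$ and $\cD$ are
families on two cubes and $\cC\vee\cD:=\{C\cup D:\ C\in\cC,\ D\in\cD\}$, then,
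on the product of the cubes,
\begin{equation}\label{e2.1}
P_{\cC\cup\cD}=P_\cC\otimes P_\cD
\qquad\text{and}\qquad
Q_{\cC\vee\cD}=Q_\cC\otimes Q_\cD.
\end{equation}
Both identities are immediate on characters.

\begin{remark}\label{r2.2}
If $c=1$, then $P_\cC$ is the conditional expectation that integrates out the
coordinates occurring in $\cC$. Hence the Doob inequality gives
$\|M_\bC F\|\le2\|F\|$ for every $1$-chain $\bC$.
\end{remark}

We use three classical results: the Rademacher--Menshov inequality (see
\cite{KS89}), the inequality of Rosenthal \cite{R70}, and the local limit
theorem of de Moivre and Laplace (see \cite[Chapter VII]{Fe68}).

\begin{lemma}\label{l2.3}
\begin{enumerate}
\item[{\rm(i)}] If $u_1,\ldots,u_K$ are orthogonal, then
\[
\Big\|\max_{k\le K}\Big|\sum_{i\le k}u_i\Big|\Big\|
\ls\log(K+1)\Big\|\sum_{i\le K}u_i\Big\|.
\]
In particular, $\|M_\bC F\|\ls\log(T+2)\|F\|$ for any chain
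$\bC=(\cC_0,\ldots,\cC_T)$.
\item[{\rm(ii)}] If $\xi_1,\ldots,\xi_K$ are independent and have mean zero, then
\[
\ee\Big|\sum_i\xi_i\Big|^6\ls\Big(\sum_i\ee\xi_i^2\Big)^3+\sum_i\ee\xi_i^6.
\]
\item[{\rm(iii)}] There is a constant $c_1>0$ such that, for all integers $L\ge2$
and $a$ with $|a-L^2|\le L$, a binomial random variable with parameters $3L^2$
and $1/3$ takes the value $a$ with probability at least $c_1/L$.
\end{enumerate}
\end{lemma}

The next lemma is the tree ordering mentioned in the introduction. We include
its short proof.

\begin{lemma}\label{l2.4}
Let $m\in\nn$ and $T:=2^m-1$. There exist a cube $H$, sets
$\widehat H=\Gamma_0\supset\Gamma_1\supset\cdots\supset\Gamma_T$, and a function
$\varphi$ on $H$ with the following properties. The function $\varphi$ is
distributed as a sum of $m$ independent uniform signs, and its orthogonal
projections $\varphi_t$ onto the spans of the sets $\Gamma_t$ satisfy
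\[
\max_{0\le t\le T}|\varphi_t(x)|\ge\frac m3\qquad\text{for every }x\in H.
\]
\end{lemma}

\begin{proof}
Let $H:=\{-1,1\}^{\{1,\ldots,T\}}$. For $x\in H$, put $i_1:=2^{m-1}$ and
\[
i_{a+1}:=i_a+x_{i_a}2^{m-1-a},\qquad a=1,\ldots,m.
\]
Then $i_1,\ldots,i_m$ is a path from the root to a leaf of the binary search
tree on $\{1,\ldots,T\}$, and $i_{m+1}$ is a half-integer. Each step is longer
than the sum of all later steps. Thus $x_{i_a}=1$ if $i_a<i_{m+1}$, and
$x_{i_a}=-1$ if $i_a>i_{m+1}$.

Let $f_i(x):=x_i$ if $i$ is on the path, and $f_i(x):=0$ otherwise. Whether $i$
is on the path depends only on the coordinates indexed by the proper ancestors
of $i$. So every character $\chi_A$ occurring in $f_i$ has $i$ as the unique
deepest element of $A$, and the spectra of the functions $f_i$ are pairwise
disjoint. Put $\varphi:=\sum_if_i$, and let $\Gamma_t$ be the complement of the
union of the spectra of $f_1,\ldots,f_t$. Then $\varphi_t=\sum_{i>t}f_i$.

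We have $\varphi(x)=\sum_{a\le m}x_{i_a}$, and each step reads a new
coordinate. This gives the distribution of $\varphi$. Let $B$ be the number of
$a\le m$ with $x_{i_a}=-1$, and let $t:=\lfloor i_{m+1}\rfloor$. Then
$\varphi_0(x)=m-2B$ and $\varphi_t(x)=-B$. Hence
$m=\varphi_0(x)-2\varphi_t(x)$, which proves the last assertion.
\end{proof}

\section{Almost invariant functions with disjoint supports\label{s3}}

The following lemma provides functions at $L$ different heights. Their
distances to the range of $P_\cC$ obey an upper bound independent of the
height. At the same time they all correlate positively with one function in the
kernel of $P_\cC$.

\begin{lemma}\label{l3.1}
There is a constant $c_0>0$ with the following property. For each integer
$L\ge2$, there exist a cube, a $2$-family $\cC$ on it, numbers $N\in\nn$ and
$\delta>0$, a function $b$ with $\|b\|=1$ and $P_\cC b=0$, and functions
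$\theta_{j,\ell}$ and $F_{j,\ell}$, $1\le j\le N$, $1\le\ell\le L$, such that
\begin{enumerate}
\item[{\rm(i)}] $\theta_{j,\ell}=2^\ell\one_{E_{j,\ell}}$, where the sets
$E_{j,\ell}$ are pairwise disjoint;
\item[{\rm(ii)}] $P_\cC F_{j,\ell}=F_{j,\ell}$ and
$\|\theta_{j,\ell}-F_{j,\ell}\|^2\le2N\delta^2$, and for each fixed $j$ the
functions $\theta_{j,\ell}-F_{j,\ell}$, $1\le\ell\le L$, have disjoint supports;
\item[{\rm(iii)}] $\langle\theta_{j,\ell},b\rangle\ge c_0\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
n:=3L^2+1,\qquad N:=2^{L^2},\qquad\delta:=(3/8)^{n/2}.
\]
We proceed in three steps.

Step 1) \emph{The construction.} The cube has $2n$ principal coordinates
$x=(x_{s,1},x_{s,2})_{s=1}^n$, and $\cC$ consists of the $n$ pairs
$\{(s,1),(s,2)\}$. For each $j\le N$ the cube has $n+L$ further coordinates. The
first $n$ of them define a uniformly distributed word
$(a_{j,s})_{s=1}^n\in\{1,2\}^n$. The other $L$ define a level
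$\ell_j\in\{1,\ldots,L+1\}$, namely the position of the first of these $L$ signs
that equals $1$, with $\ell_j:=L+1$ if there is none. Thus
\[
\pp(\ell_j=\ell)=2^{-\ell}\quad\text{and}\quad
\pp(\ell_j\ge\ell)=2^{1-\ell},\qquad1\le\ell\le L.
\]
Define
\[
T_j:=\prod_{s=1}^n\frac{1+x_{s,a_{j,s}}}2\in\{0,1\},\qquad
F_{j,\ell}:=2^\ell\,T_j\one_{\{\ell_j=\ell\}}.
\]
Let $E_{j,\ell}$ be the event that $T_j=1$, $\ell_j=\ell$, and no $j'\ne j$
satisfies both $T_{j'}=1$ and $\ell_{j'}\ge\ell$. Put
$\theta_{j,\ell}:=2^\ell\one_{E_{j,\ell}}$.

On $E_{j,\ell}$, the index $j$ is the unique index of highest level among those
$j'$ with $T_{j'}=1$, and $\ell$ is its level. Hence the sets $E_{j,\ell}$ are
pairwise disjoint, which is (i).

Step 2) \emph{Proof of {\rm(ii)}.} When the further coordinates are fixed,
$F_{j,\ell}$ depends on at most one coordinate of each pair. Therefore
$P_\cC F_{j,\ell}=F_{j,\ell}$. The function $\theta_{j,\ell}-F_{j,\ell}$ is
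supported in $\{\ell_j=\ell\}$, which gives the assertion on supports.

Conditionally on $x$, the variables $T_1,\ldots,T_N,\ell_1,\ldots,\ell_N$ are
independent, and
\[
\pp(T_j=1\mid x)=q:=\prod_{s=1}^nq_s,\qquad\text{where }\
q_s:=\frac{2+x_{s,1}+x_{s,2}}4.
\]
The variables $q_s$ are independent. They take the values $1,\frac12,0$ with
probabilities $\frac14,\frac12,\frac14$, so $\ee q_s^2=3/8$ and
$\ee q^2=\delta^2$. The union bound over $j'\ne j$ now gives
\[
\|\theta_{j,\ell}-F_{j,\ell}\|^2
\le4^\ell\,\ee\big[2^{-\ell}q\cdot(N-1)2^{1-\ell}q\big]\le2N\delta^2.
\]

Step 3) \emph{Proof of {\rm(iii)}.} Let
\[
q^{(s)}:=\prod_{s'\ne s}q_{s'},\qquad
b_s:=-x_{s,1}x_{s,2}\,q^{(s)},\qquad
b:=\frac{\sum_{s=1}^nb_s}{\sqrt n\,(3/8)^{(n-1)/2}}.
\]
Each $q_{s'}$ is a linear combination of $1$, $x_{s',1}$ and $x_{s',2}$. So, if
$\chi_A$ occurs in $b_s$, then $A$ contains the $s$th pair and no other pair.
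Consequently $P_\cC b_s=0$, and the functions $b_s$ are orthogonal. Since
$\|b_s\|^2=(3/8)^{n-1}$, we have $\|b\|=1$.

By conditional independence,
\[
\ee(\theta_{j,\ell}\mid x)=\phi(q),\qquad\text{where }\
\phi(u):=u\,(1-2^{1-\ell}u)^{N-1}.
\]
The product $x_{s,1}x_{s,2}$ equals $-1$ when $q_s=\frac12$, and equals $1$
otherwise. Averaging first over the $s$th pair, and using $\phi(0)=0$, we obtain
\begin{equation}\label{e3.1}
\langle\theta_{j,\ell},b_s\rangle
=\frac14\,\ee\Big[q^{(s)}\big\{2\phi(q^{(s)}/2)-\phi(q^{(s)})\big\}\Big]
=\frac14\,\ee\Big[(q^{(s)})^2D(2^{-\ell}q^{(s)})\Big],
\end{equation}
where
\[
D(u):=(1-u)^{N-1}-(1-2u)^{N-1}\ge0,\qquad 0\le u\le\tfrac12.
\]
The mean value theorem and Bernoulli's inequality yield
\[
D\Big(\frac1{4N}\Big)\ge\frac{N-1}{4N}\Big(1-\frac1{2N}\Big)^{N-2}\ge\frac1{16}.
\]
Under the probability measure $(3/8)^{1-n}(q^{(s)})^2\,d\pp$, the variables
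$q_{s'}$, $s'\ne s$, are independent and take the values $1$ and $\frac12$ with
probabilities $\frac23$ and $\frac13$. Hence $-\log_2q^{(s)}$ is binomial with
parameters $3L^2$ and $1/3$. Moreover, $2^{-\ell}q^{(s)}=1/(4N)$ exactly when
this binomial variable equals $L^2+2-\ell$. By Lemma \ref{l2.3}(iii), this has
probability at least $c_1/L$. Thus \eqref{e3.1} is at least
$c_1(3/8)^{n-1}/(64L)$. Summing over $s$, we conclude that
\[
\langle\theta_{j,\ell},b\rangle
\ge\frac{c_1}{64}\,\frac{\sqrt n}L\Big(\frac38\Big)^{(n-1)/2}
\ge\frac{c_1}{64}\,\delta .
\]
This is (iii) with $c_0:=c_1/64$.
\end{proof}

When the $L$ levels are added, the errors in (ii) add in $\ell^2$, whereas the
correlations in (iii) add in $\ell^1$. This is the source of the next theorem.

\begin{theorem}\label{t3.2}
Let $c\in\{2,4\}$ and $R\ge1$. There exist a cube, a $c$-family $\cD$ on it, and
finitely many nonnegative functions $\Theta_\iota$ with pairwise disjoint
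supports, whose sum $\Theta$ satisfies $Q_\cD\Theta\ne0$ and
\begin{equation}\label{e3.2}
\sum_\iota\|Q_\cD\Theta_\iota\|^2\le\frac1R\|Q_\cD\Theta\|^2.
\end{equation}
If $c=4$, then $\Theta$ can be taken to be a multiple of an indicator.
\end{theorem}

\begin{proof}
We use the objects of Lemma \ref{l3.1} and write
$e_{j,\ell}:=\theta_{j,\ell}-F_{j,\ell}$. Then
$Q_\cC\theta_{j,\ell}=Q_\cC e_{j,\ell}$.

For $c=2$, take $\cD:=\cC$ and $\Theta_j:=\sum_{\ell=1}^L\theta_{j,\ell}$. These
functions have disjoint supports. By Lemma \ref{l3.1}(ii) and (iii),
\[
\sum_j\|Q_\cD\Theta_j\|^2\le\sum_j\Big\|\sum_\ell e_{j,\ell}\Big\|^2
\le2LN^2\delta^2,\qquad
\|Q_\cD\Theta\|\ge\langle\Theta,b\rangle\ge c_0LN\delta.
\]
So \eqref{e3.2} holds once $c_0^2L\ge2R$.

For $c=4$, take the product of two copies of the cube, with the copies $\cC$ and
$\cC'$ of the family. Let $\cD:=\cC\vee\cC'$ and
\[
\Theta_{j,j'}:=\sum_{\ell=1}^L\theta_{j,\ell}\otimes\theta_{j',L+1-\ell},
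\qquad1\le j,j'\le N.
\]
By Lemma \ref{l3.1}(i), all the tensor products occurring here have pairwise
disjoint supports, and each of them equals $2^{L+1}$ on its support. Hence
$\Theta$ is a multiple of an indicator. By \eqref{e2.1},
\[
Q_\cD\Theta_{j,j'}=Q_\cD\Big(\sum_{\ell=1}^Le_{j,\ell}\otimes e_{j',L+1-\ell}\Big),
\]
and the $L$ summands on the right have disjoint supports. Therefore
\[
\sum_{j,j'}\|Q_\cD\Theta_{j,j'}\|^2\le N^2L(2N\delta^2)^2=4LN^4\delta^4.
\]
On the other hand, $b\otimes b$ is a unit vector in the range of $Q_\cD$, so
\[
\|Q_\cD\Theta\|\ge\langle\Theta,b\otimes b\rangle\ge c_0^2LN^2\delta^2.
\]
Thus \eqref{e3.2} holds once $c_0^4L\ge4R$.
\end{proof}

\section{Simulation of rearrangements\label{s4}}

We first imitate the projection that deletes only the constant term of a
function on a given cube.

\begin{lemma}\label{l4.1}
Let $c\in\{2,4\}$, let $H$ be a cube, and let $\varepsilon>0$. There exist a cube
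$\Omega$, a $c$-family $\cC$ on it, a function $\Psi\ge0$ with $\|\Psi\|=1$, and a
map $h:\Omega\to H$ such that $\|P_\cC\Psi\|\le\varepsilon$ and, for every
nontrivial character $\chi$ of $H$,
\[
\ee\big[\Psi^2\chi(h)\big]=0
\qquad\text{and}\qquad
\big\|Q_\cC\big(\Psi\chi(h)\big)\big\|\le\varepsilon.
\]
If $c=4$, then $\Psi$ can be taken to be a multiple of an indicator.
\end{lemma}

\begin{proof}
Apply Theorem \ref{t3.2} with a large $R$, normalize so that $\|\Theta\|=1$, and
put $\beta:=\|Q_\cD\Theta\|^2\in(0,1]$. Enlarge the cube by adjoining, for each
$\iota$, a new variable $z_\iota\in H$. Let $h_0:=z_\iota$ where
$\Theta_\iota\ne0$, and let $h_0$ be the unit element of $H$ where $\Theta=0$.
Then
\[
\Theta\chi(h_0)=\sum_\iota\chi(z_\iota)\Theta_\iota,\qquad
\Theta^2\chi(h_0)=\sum_\iota\chi(z_\iota)\Theta_\iota^2 .
\]
If $\chi$ is nontrivial, then the functions $\chi(z_\iota)$ are independent
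uniform signs, independent of the old coordinates. Since $Q_\cD$ does not act on
the new coordinates, it follows that $\ee[\Theta^2\chi(h_0)]=0$ and
\[
\big\|Q_\cD\big(\Theta\chi(h_0)\big)\big\|^2
=\sum_\iota\|Q_\cD\Theta_\iota\|^2\le\frac\beta R.
\]

Now let $\Omega$ be the product of $K:=\lceil\sqrt R/\beta\rceil$ copies of the
enlarged cube. Let $\cC$ be the union of the $K$ copies of $\cD$, let
$\Psi:=\Theta^{\otimes K}$, and let $h$ be the product in $H$ of the $K$ copies
of $h_0$. Then $\Psi\chi(h)=(\Theta\chi(h_0))^{\otimes K}$. In particular,
$\ee[\Psi^2\chi(h)]=0$ for nontrivial $\chi$. By \eqref{e2.1},
\[
\|P_\cC\Psi\|^2=(1-\beta)^K\le e^{-\sqrt R}
\]
and, for nontrivial $\chi$,
\[
\big\|Q_\cC\big(\Psi\chi(h)\big)\big\|^2
\le1-\Big(1-\frac\beta R\Big)^K\le\frac{K\beta}R\le\frac{\sqrt R+1}R.
\]
Both bounds are at most $\varepsilon^2$ for large $R$. Finally, a tensor power of
a multiple of an indicator is again such a function.
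\end{proof}

\begin{theorem}\label{t4.2}
Let $c\in\{2,4\}$, let $H$ be a cube, let
$\widehat H=\Gamma_0\supset\Gamma_1\supset\cdots\supset\Gamma_T$, and let
$\varepsilon>0$. For a function $\varphi$ on $H$, denote by $\varphi_t$ its
orthogonal projection onto the span of $\Gamma_t$. There exist a cube $\Omega$, a
$c$-chain $\bC=(\cC_0,\ldots,\cC_T)$ on it, a function $\Phi$ with $\|\Phi\|=1$,
and a map $h:\Omega\to H$ such that
\begin{enumerate}
\item[{\rm(i)}] $h$ is uniformly distributed on $H$ under the measure
$\Phi^2\,d\pp$;
\item[{\rm(ii)}] for every $\varphi$ and every $t\in\{0,\ldots,T\}$,
\[
\big\|P_{\cC_t}\big(\Phi\,\varphi(h)\big)-\Phi\,\varphi_t(h)\big\|
\le\varepsilon\|\varphi\|.
\]
\end{enumerate}
If $c=4$, then $|\Phi|$ can be taken to be a multiple of an indicator.
\end{theorem}

\begin{proof}
Apply Lemma \ref{l4.1} with $\varepsilon':=\varepsilon|H|^{-3/2}$, where $|H|$ is
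the cardinality of $H$. For each $\psi\in\widehat H$, take a separate copy
$(\Omega_\psi,\cC_\psi,\Psi_\psi,h_\psi)$ of the resulting objects. Define
\[
\Omega:=\prod_\psi\Omega_\psi,\qquad h:=\prod_\psi h_\psi,\qquad
\Phi:=\bigotimes_\psi\Psi_\psi\,\psi(h_\psi),\qquad
\cC_t:=\bigcup_{\psi\notin\Gamma_t}\cC_\psi .
\]
Then $\|\Phi\|=1$ and $|\Phi|=\bigotimes_\psi\Psi_\psi$, which gives the last
assertion. For a nontrivial $\chi\in\widehat H$, we have
$\ee[\Phi^2\chi(h)]=\prod_\psi\ee[\Psi_\psi^2\chi(h_\psi)]=0$. This proves (i).

For any $\chi\in\widehat H$,
\[
\Phi\chi(h)=\bigotimes_\psi\Psi_\psi\cdot(\chi\psi)(h_\psi)
\]
is a tensor product of unit vectors. The character $\chi\psi$ is trivial exactly
when $\psi=\chi$. Also, $P_{\cC_t}$ acts as $P_{\cC_\psi}$ on the factors with
$\psi\notin\Gamma_t$, and as the identity on the others.

If $\chi\notin\Gamma_t$, then the factor with $\psi=\chi$ shows that
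$\|P_{\cC_t}(\Phi\chi(h))\|\le\varepsilon'$. If $\chi\in\Gamma_t$, then
$\chi\psi$ is nontrivial for every $\psi\notin\Gamma_t$. Each factor is then moved
by at most $\varepsilon'$, so $\|Q_{\cC_t}(\Phi\chi(h))\|\le|H|\varepsilon'$.
Expanding $\varphi$ in characters, we find that the left-hand side in (ii) is at
most
\[
|H|\varepsilon'\sum_\chi|\langle\varphi,\chi\rangle|
\le|H|^{3/2}\varepsilon'\|\varphi\|=\varepsilon\|\varphi\|.\qedhere
\]
\end{proof}

\section{Failure of the Doob-type inequalities\label{s5}}

Throughout this section, $m$ is a large integer, $T:=2^m-1$, and $H$,
$\Gamma_t$, $\varphi$ are as in Lemma \ref{l2.4}. Thus $\|\varphi\|^2=m$. We apply
Theorem \ref{t4.2} with $\varepsilon:=(m2^m)^{-1/2}$ and put
\[
G:=\Phi\,\varphi(h),\qquad G_t:=\Phi\,\varphi_t(h),\qquad
e_t:=P_{\cC_t}G-G_t.
\]
Then
\begin{equation}\label{e5.1}
\|G\|^2=m,\qquad\max_t|G_t|\ge\frac m3|\Phi|,\qquad\sum_{t=0}^T\|e_t\|^2\le1.
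\end{equation}

\begin{theorem}\label{t5.1}
For every $\Lambda>0$, there exist a $2$-chain $\bC$ and a function $F$ such that
\[
\|M_\bC F\|>\Lambda\|F\|.
\]
\end{theorem}

\begin{proof}
Take $c=2$ and $F:=G$. By \eqref{e5.1},
$M_\bC G\ge\frac m3|\Phi|-(\sum_te_t^2)^{1/2}$ pointwise. Hence
$\|M_\bC G\|\ge m/3-1$, while $\|G\|=\sqrt m$.
\end{proof}

For $c=4$, the modulus of $\Phi$ is constant on its support. This allows us to
fill a fixed proportion of the cube with translates.

\begin{theorem}\label{t5.2}
For every $\Lambda>0$, there exist a $4$-chain $\bC$ and a function $F$ such that
\[
\|F\|_\infty\le1\qquad\text{and}\qquad\pp(M_\bC F>\Lambda)\ge\frac16.
\]
\end{theorem}

\begin{proof}
Take $c=4$. Then $|\Phi|=\sigma^{-1/2}\one_S$ for a set $S\subset\Omega$ with
$\pp(S)=\sigma>0$. Let $K:=\lfloor1/\sigma\rfloor$, so that
$\frac12\le K\sigma\le1$. Choose uniformly distributed points
$z_1,\ldots,z_K\in\Omega$ and signs $\epsilon_1,\ldots,\epsilon_K$, all
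independently. For a function $u$ on $\Omega$, put
\[
u^\sharp(x):=\sqrt\sigma\sum_{i=1}^K\epsilon_i\,u(xz_i).
\]
This operation commutes with every $P_{\cC_t}$. Write $G^\sharp=G'+G''$, where
\[
G'':=G^\sharp\one_{\{|G^\sharp|>m^{5/6}\}}.
\]
Then $|G'|\le m^{5/6}$ and
\begin{equation}\label{e5.2}
M_\bC G'\ge\max_t|G_t^\sharp|
-\Big(\sum_t|e_t^\sharp|^2\Big)^{1/2}-M_\bC G''.
\end{equation}
We estimate the three terms on the right. Probabilities and expectations are now
taken with respect to $x$, the points $z_i$ and the signs $\epsilon_i$ together.

First, with probability
\[
K\sigma(1-\sigma)^{K-1}\ge\frac1{2e},
\]
exactly one of the points $xz_i$ lies in $S$. The functions $G_t$ vanish outside
$S$. So on this event \eqref{e5.1} gives $\max_t|G_t^\sharp(x)|\ge m/3$.

Second, by the independence of the signs and \eqref{e5.1},
\[
\ee\sum_t|e_t^\sharp|^2=K\sigma\sum_t\|e_t\|^2\le1.
\]

Third, for fixed $x$, the variables
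$\xi_i:=\sqrt\sigma\,\epsilon_iG(xz_i)$ are independent and symmetric. By
Theorem \ref{t4.2}(i), $h$ is uniformly distributed on $H$ conditionally on $S$.
Hence $\ee\xi_i^2=\sigma m$ and
$\ee\xi_i^6=\sigma\,\ee\varphi^6\ls\sigma m^3$. Lemma \ref{l2.3}(ii) gives
$\ee|G^\sharp|^6\ls m^3$, and so
\[
\ee|G''|^2\le m^{-10/3}\,\ee|G^\sharp|^6\ls m^{-1/3}.
\]
Since $T=2^m-1$, Lemma \ref{l2.3}(i) implies that
$\ee(M_\bC G'')^2\ls m^{5/3}$.

By Chebyshev's inequality, each of the last two terms in \eqref{e5.2} exceeds
$m/12$ with probability $O(m^{-1/3})$. As $1/(2e)>1/6$, the event
$\{M_\bC G'\ge m/6\}$ has probability at least $1/6$ for large $m$. By Fubini's
theorem, for some fixed choice of the $z_i$ and $\epsilon_i$, it has probability
at least $1/6$ with respect to $x$. The function $F:=m^{-5/6}G'$ has the required
properties as soon as $m^{1/6}>6\Lambda$.
\end{proof}

\section{Triangular partial sums of Walsh--Fourier series\label{s6}}

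For $x\in[0,1)$ and $e\in\zz_+$, let $r_e(x):=(-1)^{\lfloor2^{e+1}x\rfloor}$. If
$k=\sum_ek_e2^e$ with $k_e\in\{0,1\}$, then the \emph{Walsh--Paley function} of
index $k$ is $w_k:=\prod_er_e^{k_e}$. For $k=(k_1,\ldots,k_d)\in\zz_+^d$, let
$w_k:=w_{k_1}\otimes\cdots\otimes w_{k_d}$ and
$\widehat f(k):=\int_{[0,1)^d}fw_k$. These functions are orthonormal, and
$w_kw_l=w_{k\oplus l}$, where $\oplus$ is digitwise addition modulo $2$ in each
coordinate. We write $|E|$ for the Lebesgue measure of $E\subset[0,1)^d$.

The next lemma turns chains into triangular sums. For $c=d=2$, it rests on the
following observation. The points $(1,1)$, $(2,0)$, $(0,2)$, $(3,3)$ form an
affine plane for $\oplus$, and exactly three of them lie on the line
$k_1+k_2=2$.

\begin{lemma}\label{l6.1}
Let $c\ge2$ and $d\ge2^{c-1}$, and let $\bC$ be a $c$-chain on a cube $\Omega$.
There exist a measure preserving map $\pi:[0,1)^d\to\Omega$, a Walsh function $w$
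and an integer $n_0$ with the following property. For every function $F$ on
$\Omega$, the function $p:=w\cdot(F\circ\pi)$ is a Walsh polynomial, and
\[
\max_{n\le n_0}|s_n^\tri p|\ge(M_\bC F)\circ\pi .
\]
\end{lemma}

\begin{proof}
Write $\Omega=\{-1,1\}^V$ with $V=\{0,\ldots,v-1\}$. Enumerate the largest family
of the chain as $C_1,\ldots,C_J$, in such a way that every family of the chain is
an initial segment. We identify the subsets $A$ of $V$ with vectors over the
field of two elements. We define $k(A)\in\zz_+^d$ by prescribing the binary
digits of its $d$ coordinates. All digits not mentioned are zero.

For $i\in V$, the digit in position $i$ is $\one_A(i)$ in the first coordinate
and $1-\one_A(i)$ in the second. These digits determine $A$, and their
contribution to $|k(A)|$ does not depend on $A$.

For $j\in\{0,\ldots,J\}$, let $o_j:=v+c(J-j)$. Fix $j\ge1$. For a nonempty set
$B\subset C_j$, let $\lambda_B(A):=1$ if $B\setminus A$ has an even number of
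elements, and $\lambda_B(A):=0$ otherwise. This is an affine function of $A$.
Counting subsets gives
\begin{equation}\label{e6.1}
\sum_{\emptyset\ne B\subset C_j}\lambda_B(A)
=2^{c-1}-1+2^{c-1}\one_{\{C_j\subset A\}}.
\end{equation}
Divide the $2^c-1$ sets $B$ into groups $\mathcal B_0,\ldots,\mathcal B_{c-1}$,
where $\mathcal B_e$ has $2^e$ members. For each $B\in\mathcal B_e$, write the
digit $\lambda_B(A)$ in position $o_j+e$ of $2^{c-1-e}$ of the coordinates, using
different coordinates for different members of $\mathcal B_e$. This occupies
$2^{c-1}\le d$ coordinates in each position. Every $B$ then contributes
$2^{o_j+c-1}\lambda_B(A)$ to $|k(A)|$.

By \eqref{e6.1}, there is an integer $\kappa\ge0$, independent of $A$, such that
\[
|k(A)|=\kappa+\sum_{j=1}^J2^{o_j+2c-2}\,\one_{\{C_j\subset A\}}.
\]
The exponents decrease strictly with $j$. So, with
$n_j:=\kappa+2^{o_j+2c-2}$ for $0\le j\le J$,
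\begin{equation}\label{e6.2}
|k(A)|<n_j\quad\Longleftrightarrow\quad
A\text{ contains none of }C_1,\ldots,C_j .
\end{equation}

The map $A\mapsto k(A)$ is injective and affine with respect to $\oplus$. Thus
\[
k(A)=k(\emptyset)\oplus\bigoplus_{i\in A}k^i,
\]
where the vectors $k^i:=k(\{i\})\oplus k(\emptyset)$ are linearly independent.
Put $w:=w_{k(\emptyset)}$ and $\pi:=(w_{k^i})_{i\in V}$. For $A\ne\emptyset$, the
function $\chi_A\circ\pi$ is a nonconstant Walsh function and has mean zero.
Hence $\pi$ preserves measure. Moreover, $w\cdot(\chi_A\circ\pi)=w_{k(A)}$ for
every $A$. Together with \eqref{e6.2}, this gives
\[
s_{n_j}^\tri p=w\cdot\big((P_{\{C_1,\ldots,C_j\}}F)\circ\pi\big),
\qquad0\le j\le J.
\]
Since $n_j\le n_0$ for all $j$, the lemma follows.
\end{proof}

\begin{theorem}\label{t6.2}
Let $d\ge2$. For every $\Lambda>0$, there is a Walsh polynomial $p$ on $[0,1)^d$
such that $\|s_*^\tri p\|>\Lambda\|p\|$. In particular, $s_*^\tri$ is unbounded on
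$L^2([0,1)^d)$.
\end{theorem}

\begin{proof}
Combine Theorem \ref{t5.1} with the case $c=2$ of Lemma \ref{l6.1}.
\end{proof}

We now come to the main result.

\begin{theorem}\label{t6.3}
Let $d\ge8$. The set of functions $f\in C([0,1]^d)$ that satisfy
\[
\limsup_{n\to\infty}|s_n^\tri f(x)|=\infty
\qquad\text{for almost every }x\in[0,1)^d
\]
contains a dense $G_\delta$ subset of $C([0,1]^d)$.
\end{theorem}

\begin{proof}
For an integer $\nu\ge2$, let
\[
U_\nu:=\Big\{f\in C([0,1]^d):\ |\{s_*^\tri f>\nu\}|>1-\frac1\nu\Big\}.
\]
Every $f\in\bigcap_\nu U_\nu$ satisfies $s_*^\tri f=\infty$ almost everywhere. By
Baire's theorem, it suffices to show that each $U_\nu$ is open and dense. We use
twice that each partial sum takes only finitely many values and satisfies
\begin{equation}\label{e6.3}
\|s_n^\tri f\|_\infty\le n^d\|f\|_{L^1}.
\end{equation}

If $f\in U_\nu$, then the defining inequality already holds for the maximum of
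finitely many partial sums. By \eqref{e6.3}, it persists under small
perturbations of $f$. Thus $U_\nu$ is open.

To prove density, fix $f_0\in C([0,1]^d)$ and $\eta>0$. Put $\rho:=1/(2\nu)$,
choose $K\in\nn$ with $(5/6)^K<\rho$, and let $\Lambda:=2\nu K/(\eta\rho)$. Take
$\bC$ and $F$ from Theorem \ref{t5.2}. The operator $M_\bC$ commutes with
translations. Averaging over $K$ independent random translations, we find
translates $F_1,\ldots,F_K$ of $F$ such that
\[
\pp\Big(\max_iM_\bC F_i>\Lambda\Big)\ge1-\Big(\frac56\Big)^K>1-\rho.
\]
Lemma \ref{l6.1} with $c=4$ turns them into Walsh polynomials $p_1,\ldots,p_K$
with $\|p_i\|_\infty\le1$ such that the set
\[
E:=\Big\{\max_{i\le K}\max_{n\le n_0}|s_n^\tri p_i|>\Lambda\Big\}
\]
has measure greater than $1-\rho$. Approximate each $p_i$ in $L^1$ by a
continuous function $g_i$ with $\|g_i\|_\infty\le1$. By \eqref{e6.3}, we may
arrange that $\max_i\max_{n\le n_0}|s_n^\tri g_i|>\Lambda$ on $E$.

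For $a=(a_1,\ldots,a_K)\in[0,1]^K$, let
\[
f_a:=f_0+\frac\eta K\sum_{i=1}^Ka_ig_i,
\]
so that $\|f_a-f_0\|_\infty\le\eta$. Fix $x\in E$, and choose $i$ and $n$ with
$|s_n^\tri g_i(x)|>\Lambda$. Then $s_n^\tri f_a(x)$ is an affine function of $a_i$
whose slope exceeds $\eta\Lambda/K$ in absolute value. Hence the set of $a$ with
$|s_n^\tri f_a(x)|\le\nu$ has measure at most $2\nu K/(\eta\Lambda)=\rho$. By
Fubini's theorem, there is an $a$ such that
\[
|\{s_*^\tri f_a>\nu\}|\ge(1-\rho)|E|>(1-\rho)^2>1-\frac1\nu .
\]
Thus $f_a\in U_\nu$, and $U_\nu$ is dense.
\end{proof}

\begin{remark}\label{r6.4}
(i) The example of Harris \cite{H87} concerns $L^p$ with $p<2$, and the triangles
of Karagulyan and Muradyan \cite{KM14} are chosen as part of the construction. In
Theorem \ref{t6.3}, the function is continuous and the summation domains are the
dilates of the standard simplex. Consequently, for $d\ge8$, almost everywhere
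convergence of triangular sums fails on every function space containing
$C([0,1]^d)$. This includes all the spaces $L^p$, and all Musielak--Orlicz spaces
containing the bounded functions.

(ii) By the maximal principle of Stein \cite{St61}, almost everywhere convergence
on $L^2$ is equivalent to the weak type $(2,2)$ of $s_*^\tri$.
Theorem \ref{t6.2} excludes only the strong type. The obstacle is that, for
$c=2$, the function $\Theta$ of Theorem \ref{t3.2} takes values of many different
sizes. We equalized these values by pairing two copies of the construction. This
doubles $c$, and through Lemma \ref{l6.1} it leads to $d\ge8$. Whether the
triangular sums of every $f\in L^2([0,1)^d)$ converge almost everywhere for
$2\le d\le7$ is left open.
\end{remark}

\end{document}
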